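\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\PU}{\textup{PU}}
\newcommand{\Ad}{\textup{Ad}}
\newcommand{\End}{\textup{End}}
\newcommand{\orb}{\textup{orb}}
\newcommand{\bfe}{\mathbf{e}}

\title{Fibred ball quotients outside the Deligne--Mostow classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct two cocompact lattices in $\PU(2,1)$ which surject onto hyperbolic triangle groups and are not commensurable with any Deligne--Mostow lattice. They give two new commensurability classes of ball quotient surfaces fibred over curves of genus at least $2$. We also show that the genus $2$ curves in Reider's criterion for the bicanonical map exist on compact ball quotients with only $A_2$-singularities, and on smooth ball quotients of finite volume.
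\end{abstract}

\maketitle

A smooth compact ball quotient $X=\bbB^2/\Gamma$ has a finite unramified cover fibred over a curve of genus at least $2$ if and only if $\Gamma$ is \emph{large}, i.e., a subgroup of finite index surjects onto a non-abelian free group. The first such fibrations were found by Livn\'e \cite{Li}. To our knowledge, all examples in the literature are commensurable with the lattices of Deligne and Mostow \cite{DM}, \cite{Mo}, where a fibration comes from forgetting one of five points on $\bbP^1$; see \cite{BHH}, \cite{DM2}, \cite{De}, \cite{St}. In this note we go beyond that list. Write $T(a,b,c)$ for the triangle group of signature $(a,b,c)$.

\begin{theorem}\label{Main}
There are cocompact lattices $\Gamma_{\rm I},\Gamma_{\rm II}\subset\PU(2,1)$, of orbifold Euler numbers $23/144$ and $3/8$, with surjections
$$\Gamma_{\rm I}\to T(3,4,6),\qquad \Gamma_{\rm II}\to T(3,3,4)$$
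induced by holomorphic fibrations. They are arithmetic, defined by Hermitian forms over
$$\bbQ(\sqrt2,\sqrt{-3})\qquad\text{and}\qquad\bbQ(\sqrt6,\sqrt{-3})$$
respectively, and neither is commensurable with a Deligne--Mostow lattice. In particular, every lattice in these two commensurability classes is large.
\end{theorem}

The proof uses no computer calculation.

We came to these lattices through the bicanonical map. By Reider's theorem \cite{Re}, the bicanonical map of a smooth compact ball quotient with $K_X^2>9$ is an embedding unless $X$ contains a smooth curve $B$ of genus $2$ with
\begin{equation}\label{B}
K_XB=2,\qquad B^2=0.
\end{equation}
Keum \cite{Ke} excluded such a curve on the Cartwright--Steger surface. The lattice $\Gamma_{\rm I}$ arises from an orbifold version of (\ref{B}): one of its multiple fibres is covered by the Bolza curve, with canonical degree $2$ and normal degree $0$. Our second result shows that the curves (\ref{B}) themselves occur, again as multiple fibres.

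\begin{theorem}\label{Second}
There exist ball quotients $X$ of each of the following two kinds, of arbitrarily large volume, whose smooth locus contains a smooth compact curve $B$ of genus $2$ satisfying \textup{(\ref{B})}:
\begin{enumerate}
\item $X$ is compact, and the lattice acts freely except at isolated points, which give singularities of type $A_2$;
\item $X$ has finite volume, and the lattice is torsion free.
\end{enumerate}
In particular, $H^0(X,2K_X)$ does not embed the smooth locus of $X$.
\end{theorem}

We do not decide whether such a curve can lie on a ball quotient that is both smooth and compact. In \cite{Ye}, $2K$ is stated to be very ample on all of these apart from some fake projective planes. The argument there is carried out for $K^2=9$, and we do not know how to exclude (\ref{B}) for larger $K^2$. By Theorem \ref{Second}, a proof would have to use both smoothness and compactness.

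\section{Known facts}

We write $\bfe(x)=\exp(2\pi ix)$ and $\omega=\bfe(1/3)$.

\subsection{Uniformization}\label{unif}
Let $Z$ be a normal projective surface and $\Delta=\sum(1-1/n_j)D_j$, with integers $n_j\ge2$ called the weights. Assume that $(Z,\Delta)$ is log canonical, and let $Z^\circ$ be the complement of its finitely many non-klt points. Then $(Z^\circ,\Delta)$ is an orbifold. Its Euler number $e_\orb$ is the sum of the Euler numbers of its strata, each divided by the order of the local group.

By Kobayashi, Nakamura and Sakai \cite{KNS}, if $K_Z+\Delta$ is ample and
$$(K_Z+\Delta)^2=3e_\orb,$$
then this orbifold is $\bbB^2/\Gamma$ for a lattice $\Gamma$, which is its orbifold fundamental group. Constructing lattices through this equality is the method of Livn\'e and Hirzebruch \cite{Li}, \cite{BHH}.

\subsection{Two local groups}\label{local}
We need two facts on reflection groups of rank $2$ \cite{ST}.
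\begin{itemize}
\item Two smooth branches of weight $2$ with intersection multiplicity $4$ form the branch divisor of the dihedral group of order $16$.
\item Two smooth, simply tangent branches of weights $(2,6)$, resp. $(3,3)$, form the branch divisor of $G(6,1,2)$, resp. $G_5$. Both groups have order $72$.
\end{itemize}

\subsection{Hypergeometric groups}\label{hyper}
Let $A_1,A_2\in{\rm GL}_3(\bbC)$ have no common eigenvalue, and suppose that $A_2^{-1}A_1-I$ has rank $1$. By Levelt's theorem, $A_1$ and $A_2$ are simultaneously conjugate to the companion matrices of their characteristic polynomials. The group they generate is irreducible \cite[\S3]{BH}.

If all eigenvalues lie on the unit circle, this group preserves a non-degenerate Hermitian form, unique up to a real factor. The form is definite if and only if the eigenvalues of $A_1$ and of $A_2$ interlace on the circle \cite[Theorem 4.3, Corollary 4.7]{BH}. For the relation between these groups and previously known lattices in $\PU(2,1)$, see \cite{Pa}.

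\section{Two ruled ball quotients}

\subsection{A toric surface}
Let $Y$ be the complete toric surface with rays
$$(1,0),\quad(1,3),\quad(-1,0),\quad(-1,-4).$$
Let $u,s,y,r$ be the corresponding Cox coordinates and $H_0,D_0,H_\infty,D_\infty$ their divisors. The torus has coordinates
$$x=\frac{us}{yr},\qquad t=\frac{s^3}{r^4}.$$
The map $t:Y\to\bbP^1$ is a ruling, with fibres $3D_0$ over $0$ and $4D_\infty$ over $\infty$. Let $F$ be the class of a fibre. The four singular points of $Y$ are listed in Table \ref{sing}. In each chart the other two Cox coordinates are set equal to $1$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}\hline
point & chart & type\\ \hline\hline
$P=D_0\cap H_\infty$ & $(s,y)$ & $1/3(1,1)$\\
$P'=D_0\cap H_0$ & $(u,s)$ & $1/3(1,2)$\\
$Q=D_\infty\cap H_0$ & $(u,r)$ & $1/4(1,1)$\\
$Q'=D_\infty\cap H_\infty$ & $(y,r)$ & $1/4(1,3)$\\ \hline
\end{tabular}
\caption{}\label{sing}
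\end{table}

\subsection{Three curves}
Let $G$, $S$, $V$ be the closures of the curves
$$t=x^3(1-x),\qquad x=1,\qquad t=27/256.$$
They are smooth rational curves. The first two have equations
$$G:\ y^4=u^3(yr-us),\qquad S:\ yr=us.$$
From these equations one reads off the following.
\begin{itemize}
\item Of the four singular points, $S$ contains only $P$ and $Q$, $G$ contains only $P$, and $V$ contains none.
\item $G\cap S=\{P\}$. In the chart at $P$ the two curves are $y-s=y^4$ and $y-s=0$.
\item $G$ meets $D_\infty$ transversally at a single point.
\item $V$ meets $S$ transversally at a single point.
\item $V$ is simply tangent to $G$ at one point $O$ and crosses it at two other points, since
$$x^4-x^3+\tfrac{27}{256}=(x-\tfrac34)^2(x^2+\tfrac12x+\tfrac3{16}).$$
\end{itemize}
We have $S\sim H_0+D_0\sim H_\infty+D_\infty$ and $G\sim4H_\infty$. Hence
\begin{equation}\label{classes}
K_Y\sim-2S,\qquad G\sim4S-F,\qquad SF=1,\qquad S^2=\tfrac13+\tfrac14=\tfrac7{12}.
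\end{equation}
The divisor $S$ has positive degree on the four toric curves, so it is ample.

\subsection{The weights}
Give $G,S,V$ the weights $p,q,m$, where
$$\text{Case I}:\ (p,q,m)=(2,2,6),\qquad\text{Case II}:\ (p,q,m)=(3,6,3).$$
Let $\Delta_Y$ be the resulting boundary. By (\ref{classes}), numerically
\begin{equation}\label{KY}
K_Y+\Delta_Y=\Big(3-\frac4p-\frac1q\Big)S+\Big(\frac1p-\frac1m\Big)F.
\end{equation}

In Case I put $(Z,\Delta)=(Y,\Delta_Y)$.

In Case II let $\pi:Z\to Y$ be the weighted blow-up of $P$ with weights $\frac13(1,4)$ in the coordinates $(y,\,y-s)$, and let $N$ be the exceptional curve. The proper transforms $G'$ and $S'$ meet $N$ transversally at two distinct smooth points of $Z$. The curve $N$ contains one singular point of $Z$. It is toric of index $4$, and $N$ is one of its toric divisors. Give $N$ the weight $6$, keep the other weights, and call the boundary $\Delta$.

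\begin{proposition}\label{ball}
In both cases $(Z,\Delta)$ is a compact ball quotient. Its orbifold Euler number is $23/144$ in Case \textup{I} and $3/8$ in Case \textup{II}.
\end{proposition}

\begin{proof}
The pair is an orbifold. At $O$, and at $P$ in Case I, this follows from \ref{local}. At every other point the pair is locally toric.

Since $e(Y)=4$ and $e(G\cup S\cup V)=1$, the complement of $G\cup S\cup V\cup\{P',Q'\}$ has Euler number $1$. Table \ref{strata} lists all strata of $Y\setminus\{P\}$, a circle denoting the open stratum of a curve.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}\hline
 & open & $G^\circ$ & $S^\circ$ & $V^\circ$ & $G\cap V\setminus O$ & $S\cap V$ & $O$ & $P'$ & $Q'$ & $Q$\\ \hline\hline
$e$ & $1$ & $-2$ & $-1$ & $-2$ & $2$ & $1$ & $1$ & $1$ & $1$ & $1$\\
order & $1$ & $p$ & $q$ & $m$ & $pm$ & $qm$ & $72$ & $3$ & $4$ & $4q$\\ \hline
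\end{tabular}
\caption{}\label{strata}
\end{table}

These strata contribute $20/144$ to $e_\orb$ in Case I and $30/72$ in Case II.

\medskip
{\bf Case I.} The local group at $P$ has order $3\cdot16=48$, so
$$e_\orb=\frac{20}{144}+\frac1{48}=\frac{23}{144}.$$
By (\ref{KY}), $K_Z+\Delta=\frac12S+\frac13F$. This is ample, and its square is $\frac7{48}+\frac13=\frac{23}{48}=3e_\orb$.

\medskip
{\bf Case II.} The three special points of $N$ have local groups of orders $18$, $36$, $24$, so
$$e_\orb=\frac{30}{72}-\frac16+\frac1{18}+\frac1{36}+\frac1{24}=\frac38.$$
We have
$$K_Z=\pi^*K_Y+\tfrac23N,\qquad\pi^*S=S'+\tfrac43N,\qquad\pi^*G=G'+\tfrac43N.$$
Since $S'N=1$, it follows that $N^2=-\frac34$ and $S'^2=\frac7{12}-\frac43=-\frac34$. By (\ref{KY}),
$$K_Z+\Delta=\tfrac32\pi^*S-\tfrac12N=\tfrac32(S'+N).$$
This divisor has degree $3/8$ on each of $S'$ and $N$, and its square is $9/8=3e_\orb$. Every other curve meets $S'\cup N$, because $S$ is ample on $Y$. Thus $K_Z+\Delta$ is ample by Nakai's criterion.

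\medskip
In both cases \ref{unif} applies.
\end{proof}

Let $\Gamma=\Gamma_{\rm I}$ or $\Gamma_{\rm II}$ be the lattice given by Proposition \ref{ball}.

\section{Key Lemma}

We determine the arithmetic of $\Gamma$ from the single fibre $D_\infty$. It is a smooth suborbifold of $(Z,\Delta)$ with three special points, $G\cap D_\infty$, $Q'$ and $Q$. At each of them there are uniformizing coordinates $(z,r)$ with $D_\infty=\{r=0\}$. At $Q'$ take $z=y$, and at $Q$ take $z^q=u-r$. The three local groups are generated by
\begin{equation}\label{gens}
{\rm diag}(\bfe(1/p),1),\qquad{\rm diag}(i,-i),\qquad{\rm diag}(\bfe(1/4q),i).
\end{equation}
So the inclusion of $D_\infty$ induces a homomorphism
$$\rho:T(p,4,4q)\to\Gamma$$
and a $\rho$-equivariant holomorphic immersion of the disc into $\bbB^2$. Let $H$ be the image of $\rho$, and put
$$\text{Case I}:\ k=\bbQ(\sqrt2),\qquad\text{Case II}:\ k=\bbQ(\sqrt6),\qquad\ell=k(\sqrt{-3}).$$

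\begin{lemma}\label{key}
In a suitable basis of $\bbC^3$, the ball is defined by a Hermitian form $h$ over $\ell$ which is definite at the other real place of $k$, and $H\subset\PU(h,\calO_\ell)$.
\end{lemma}

\begin{proof}
{\bf Step I.} \textit{The eigenvalues.}
Let $\delta_1,\delta_2,\delta_3$ be standard generators of $T(p,4,4q)$. They are rotations by $2\pi/p$, $2\pi/4$, $2\pi/4q$ with $\delta_1\delta_2\delta_3=1$. Lift $\rho(\delta_j)$ to the matrix $M_j\in{\rm U}(2,1)$ that acts trivially on the negative line given by the image of the fixed point of $\delta_j$. By (\ref{gens}), the eigenvalues of $M_1,M_2,M_3$ are
$$(1,\bfe(1/p),1),\qquad(1,i,-i),\qquad(1,\bfe(1/4q),i).$$
The product $M_1M_2M_3$ is a scalar $\lambda$. Put
$$\kappa=(K_Z+\Delta)D_\infty,$$
which is $1/8$ in Case I and $3/8$ in Case II. Taking determinants gives
$$\lambda^3=\bfe\Big(\frac1p+\frac14+\frac1{4q}\Big)=\bfe(-\kappa).$$

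It remains to choose the cube root. Remove from $D_\infty$ small discs around the three special points. The matrices $M_1,M_2,\lambda^{-1}M_3$ define a flat bundle on the complement. It contains the pull-back $L$ of the tautological line bundle of the ball, and orthogonal projection gives a unitary connection on $L$.

Now let the discs shrink. The canonical bundle of the ball is the cube of the tautological bundle, so the integral of the Chern form of $L$ tends to $\kappa/3$. The holonomies of $L$ along the three boundary circles tend to $1$, $1$ and $\lambda^{\pm1}$. By Stokes' theorem $\lambda=\bfe(\pm\kappa/3)$. Since $\lambda^3=\bfe(-\kappa)$ and $2\kappa\notin\bbZ$, we get $\lambda=\bfe(-\kappa/3)$.

Put $A_1=\lambda^{-1}M_3$ and $A_2=M_2^{-1}$. Their images generate $H$, and $A_2^{-1}A_1=M_1^{-1}$ is a complex reflection. Write eigenvalues as $\bfe(j/24)$. Then $A_2$ has $j=0,6,18$, and $A_1$ has
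$$\text{Case I}:\ j=1,4,7,\qquad\text{Case II}:\ j=3,4,9.$$

\medskip
{\bf Step II.} \textit{Integrality.}
The characteristic polynomial of $A_2$ is $(X-1)(X^2+1)$. With $\zeta=\bfe(1/6)$, that of $A_1$ is
$$(X-\zeta)(X^2-\sqrt2\,\zeta X+\zeta^2),\qquad\text{resp.}\qquad(X-\zeta)(X^2-\sqrt{-2}\,X-1).$$
By \ref{hyper}, in a suitable basis $A_1,A_2\in{\rm GL}_3(\calO_\ell)$. The invariance of a Hermitian matrix under $A_1$ and $A_2$ is a system of linear equations over $k$, whose real solutions form a line. Hence the form defining the ball is proportional to a form $h$ with entries in $\ell$.

\medskip
{\bf Step III.} \textit{The conjugate form.}
Let $\sigma$ be the automorphism of $\ell$ that fixes $\sqrt{-3}$ and is non-trivial on $k$. It changes the sign of $\sqrt2$, resp. of $\sqrt{-2}$. So $A_2^\sigma$ has $j=0,6,18$, while $A_1^\sigma$ has $j=4,13,19$, resp. $j=4,15,21$. In both cases the eigenvalues interlace:
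$$0<4<6<13<18<19,\qquad0<4<6<15<18<21.$$
By \ref{hyper}, $h^\sigma$ is definite.
\end{proof}

\section{Proof of Theorem \ref{Main}}

\subsection{The surjection}
Let $C=\bbP^1\setminus\{0,27/256,\infty\}$, and let $g_0,g_1,g_\infty$ be standard loops around the punctures. Let $W=t^{-1}(C)\setminus(G\cup S)$. Then $W\to C$ is a fibre bundle whose fibre is a sphere with five punctures. The group $\Gamma$ is the quotient of $\pi_1(W)$ obtained by killing, for each curve in $Z\setminus W$, its meridian raised to its weight. Here $D_0$ and $D_\infty$ have weight $1$.

Under the surjection $\pi_1(W)\to\pi_1(C)$, the meridians of $G$ and $S$ map to $1$. The relators coming from $D_0$, $D_\infty$ and $V$ map to conjugates of $g_0^3$, $g_\infty^4$ and $g_1^m$. In Case II the function $t=s^3$ vanishes to order $1$ along $N$, so the relator coming from $N$ maps to a conjugate of $g_0^6$. Therefore $t$ induces a surjection
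$$\Gamma\to T(3,4,m).$$
For $m=6$ and for $m=3$ this triangle group is hyperbolic. It has a subgroup of finite index which is the fundamental group of a curve of genus at least $2$. Hence $\Gamma$ is large, and so is every lattice commensurable with it.

\subsection{Arithmeticity}
Let $\Pi\subset\Gamma$ be the image of the fundamental group of a fibre of $W\to C$. It is normal in $\Gamma$, and it is non-trivial because it contains a reflection of order $p$. By the Borel density theorem and the simplicity of $\PU(2,1)$, the group $\Pi$ is Zariski dense. A fibre close to $D_\infty$ lies in an orbifold tubular neighbourhood of $D_\infty$, so by Lemma \ref{key}
$$\Pi\subset H\subset\PU(h,\calO_\ell).$$

Let $\mathbf G$ be the adjoint $k$-group $\PU(h)$ and $\mathfrak g$ its Lie algebra over $k$. Let $\mathcal A\subset\End_k(\mathfrak g)$ be the $\calO_k$-span of $\Ad(\Pi)$. It is finitely generated, since $\Pi$ preserves an $\calO_k$-lattice in $\mathfrak g$. It spans $\End_k(\mathfrak g)$ by Burnside's theorem, since $\Pi$ is Zariski dense. So $\mathcal A$ is an $\calO_k$-lattice in the faithful $k$-representation $\End_k(\mathfrak g)$ of $\mathbf G$.

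As $\Gamma$ normalizes $\Pi$, it preserves $\mathcal A$. Thus $\Gamma$ lies in the stabilizer of $\mathcal A$ in $\mathbf G(k)$. This stabilizer is an arithmetic lattice in $\PU(2,1)$, because $\mathbf G$ is compact at the other real place of $k$. Since $\Gamma$ is itself a lattice, it is commensurable with $\PU(h,\calO_\ell)$.

\subsection{Comparison with the Deligne--Mostow lattices}
The adjoint trace field of a lattice, and the form of the ambient group over that field, are commensurability invariants \cite{Vi}. For $\Gamma$ they are $k$ and $\mathbf G$. They determine $\ell$, as the quadratic extension of $k$ over which $\mathbf G$ becomes an inner form.

A Deligne--Mostow lattice whose weights have least common denominator $d$ preserves a Hermitian form over $\bbQ(\bfe(1/d))$, and its adjoint trace field is the maximal real subfield of this field \cite[\S12]{DM}. If $\Gamma$ were commensurable with it, $\ell$ would be cyclotomic. But each cyclotomic field of degree $4$ contains $\sqrt5$ or $\sqrt{-1}$, and $\ell$ contains neither. This proves Theorem \ref{Main}. \qed

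\section{Proof of Theorem \ref{Second}}

\subsection{Two orbifolds}
Let $E=\bbC/\bbZ[\omega]$, and let $\Sigma=\{0,\pm\tau\}\subset E$ be the kernel of $1-\omega$. On $E\times E$, with coordinates $(z,w)$, let $D$ be the sum of the six elliptic curves
$$R_j:\ z=\omega^jw\quad(j=0,1,2),\qquad V_a:\ w=a\quad(a\in\Sigma).$$
This is a form of Hirzebruch's arrangement \cite{Hi}, \cite{BHH}; its bielliptic quotients were studied in \cite{DS}. The divisor $D$ is ample and $D^2=36$. Its only singularities are the three ordinary quadruple points $(a,a)$. The complement of $D$ has Euler number $9$, and the smooth locus of $D$ has Euler number $-12$.

Blow up the three points. Let $N_a$ be the exceptional curves and $D'$ the proper transform of $D$. We treat two cases together.

\medskip
{\bf Case $n=3$.} Give all nine curves the weight $3$. The orbifold canonical divisor is $\frac23D'+\frac53\sum N_a$. It has degrees $3,1,1$ on $R_j,V_a,N_a$, so it is ample. Its square is $13$, and
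$$e_\orb=9-\frac{12}3-\frac63+\frac{12}9=\frac{13}3.$$

{\bf Case $n=2$.} Give the six elliptic curves the weight $2$ and remove the $N_a$. This is the klt locus of the log canonical pair $(E\times E,\frac12D)$. Here $(\frac12D)^2=9$ and $e_\orb=9-\frac{12}2=3$.

\medskip
By \ref{unif}, both orbifolds are ball quotients. The automorphism
$$g(z,w)=(z+\tau,\ \omega w+\tau)$$
has order $3$, acts freely and preserves $D$. Let $\bbB^2/\Lambda$ be the quotient of our orbifold by $g$.

The coordinate $w$ fibres $\bbB^2/\Lambda$ over $E/\langle g\rangle=\bbP^1$. Let $c_0,c_1,c_2\in\bbP^1$ be the images of the three fixed points of $w\mapsto\omega w+\tau$, and let $o$ be the image of $\Sigma$. The fibration induces a surjection
$$\Lambda\to\Theta=\langle c_0,c_1,c_2,o\mid c_0^3=c_1^3=c_2^3=o^n=c_0c_1c_2o=1\rangle.$$

Let $U$ be the complement of the fibre over $o$, and $\Lambda^\circ=\pi_1^\orb(U)$. A general fibre is $E$ with three cone points $w,\omega w,\omega^2w$ of order $n$. Its orbifold fundamental group $\Pi$ is a normal subgroup of $\Lambda^\circ$.

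Over $c_0$ the three cone points form a coset of $\Sigma$. So the reduced fibre there is $E_0=E/\Sigma$, with one cone point. Its group
$$\Pi_0=\langle\alpha,\beta\mid[\alpha,\beta]^n=1\rangle\subset\Lambda^\circ$$
contains $\Pi$ with index $3$. We choose the generators so that $\beta\in\Pi$.

\subsection{A covering of $U$}
Put $d=3$ if $n=3$, and $d=4$ if $n=2$. Let $\Phi$ be the affine group of the line $\bbF_d$, so $\Phi=S_3$ or $A_4$. Its non-zero translations have order $n$ and act freely on $\bbF_d$.

Define $\varphi:\Pi_0\to\Phi$ by sending $\alpha$ to a non-zero translation and $\beta$ to multiplication by a generator of $\bbF_d^*$. Then $\varphi([\alpha,\beta])$ is a non-zero translation. Since $\beta$ and $[\alpha,\beta]$ lie in $\Pi$, we have $\varphi(\Pi)=\Phi$.

Let $J_0\subset\Pi_0$ be the stabilizer of $0\in\bbF_d$. It is torsion free of index $d$. As $d(1-1/n)=2$, it is the fundamental group of a curve of genus $2$.

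Put $J=J_0\cap\Pi$, and let $M$ be the normalizer of $J$ in $\Lambda^\circ$. Since $\Pi$ has only finitely many subgroups of index $d$, the group $M$ has finite index. A point stabilizer in $\Phi$ is its own normalizer, so $M\cap\Pi=J$. Also $J_0\subset M$ and $\Pi_0=\Pi J_0$, so
\begin{equation}\label{J}
M\cap\Pi_0=J_0.
\end{equation}
On each of its orbits in $\Lambda^\circ/M$, the group $\Pi$ acts as on $\bbF_d$, through a $\Lambda^\circ$-conjugate $\varphi'$ of $\varphi|_\Pi$. Every such $\varphi'$ sends the loops $x_0,x_1,x_2$ around the cone points to non-zero translations.

\begin{lemma}\label{ext}
The group $M$ is the preimage of a subgroup $\Lambda_1\subset\Lambda$.
\end{lemma}

\begin{proof}
Near $V_0\cap N_0$ use the coordinates $(z,w/z)$, and let $\mu$ and $\nu$ be the corresponding commuting meridians of $V_0$ and $N_0$. For small $w$, the loop $\gamma=\nu\mu^{-1}$ lies in a fibre and encircles the three cone points. So we may take $\gamma=x_0x_1x_2$.

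Conjugation by $\mu$ acts on $\Pi$ as a Dehn twist along $\gamma$. It conjugates $x_0,x_1,x_2$ by $\gamma^{\pm1}$ and fixes the two remaining generators. Translations commute, so every $\varphi'$ is invariant under this twist. Hence $\mu$ normalizes all conjugates of $J$, and therefore acts trivially on $\Lambda^\circ/M$.

It follows that $\nu$ acts as $\gamma$ does, namely by a translation on each $\Pi$-orbit. So $\nu^n$ acts trivially too. The kernel of $\Lambda^\circ\to\Lambda$ is normally generated by $\mu^3$ and $\nu^3$ if $n=3$, and by $\mu^2$ if $n=2$. Thus it is contained in $M$.
\end{proof}

\subsection{Removing the torsion}
There is a homomorphism $\psi$ from $\Theta$ to a finite group such that $\psi(c_0)=1$ and $\psi(o)$ has order $n$. For $n=3$ send $(c_0,c_1,c_2,o)$ to $(0,0,-1,1)$ in $\bbZ/3\bbZ$. For $n=2$ send $c_1,c_2$ to two $3$-cycles in $A_4$ whose product has order $2$. Regard $\psi$ as a homomorphism on $\Lambda$, and put
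$$\Lambda_2=\Lambda_1\cap\ker\psi,\qquad X=\bbB^2/\Lambda_2.$$
Note that $\psi(x_j)=1$ and $\psi(\mu)=\psi(\nu)$. Note also that $\Lambda_1$ contains no conjugate of $x_j$, since $x_j$ acts freely on $\Lambda/\Lambda_1$.

If $n=2$, the non-trivial point stabilizers in $\Lambda$ are conjugate to $\langle x_j\rangle$ or $\langle\mu\rangle$. So $\Lambda_2$ is torsion free.

If $n=3$, every point stabilizer in $\Lambda$ is conjugate into $\langle x_j,\nu\rangle$ or $\langle\mu,\nu\rangle$, each isomorphic to $(\bbZ/3\bbZ)^2$. These groups meet $\ker\psi$ in $\langle x_j\rangle$ and $\langle\gamma\rangle$. So every non-trivial stabilizer in $\Lambda_2$ is conjugate to $\langle\gamma\rangle$. Since $\gamma$ acts at its fixed point as ${\rm diag}(\omega,\omega^{-1})$, it gives a singularity of type $A_2$.

Finally, $\Pi_0$ maps into $\langle c_0\rangle\subset\Theta$, so it is killed by $\psi$. By (\ref{J}), the preimage of $E_0$ in $X$ has a component $B$ with fundamental group $J_0$. It lies over $U$, hence in the smooth locus of $X$. It is smooth because $E_0$ is a smooth suborbifold, and it is the support of a connected component of a fibre. So $B$ has genus $2$ and $B^2=0$, and $K_XB=2$ by adjunction.

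The bundle $2K_X|_B$ has degree $4$, hence exactly three independent sections. A smooth plane curve cannot have genus $2$, so this bundle is not very ample.

To make the volume arbitrarily large, intersect $\Lambda_2$ with the preimage of $\langle c_0\rangle\Theta'$, where $\Theta'$ is a normal subgroup of $\Theta$ of large finite index. The curve $B$ lifts to the resulting covering. This proves Theorem \ref{Second}. \qed

\section{Further discussion}

\begin{remark}
In Case \textup{I} the orbifold $D_\infty$ has signature $(2,4,8)$. It is the quotient of the Bolza curve $y^2=x^5-x$ by a group of order $16$. On the Bolza curve the canonical bundle of $\bbB^2/\Gamma_{\rm I}$ has degree $16\kappa=2$, and the normal bundle has degree $0$. This is the orbifold version of \textup{(\ref{B})} mentioned at the beginning.
\end{remark}

\begin{remark}
The image of $H$ in $T(3,4,m)$ is cyclic of order $4$. So the two hypergeometric groups of Lemma \ref{key} are thin: they are Zariski dense, but of infinite index in $\PU(h,\calO_\ell)$.
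\end{remark}

\begin{remark}
For $n=3$ our surface $X$ is singular. Let $\epsilon$ be the sign character of $\varphi$, viewed on $H_1(E,\bbZ)=\bbZ[\omega]$. Moving $w$ along a period $\lambda$ multiplies the translation $\varphi(x_j)$ by $\epsilon(\omega^j\lambda)$, and every change of two signs arises in this way. So for some $\varphi'$ the three translations are equal. Then $\varphi'(\gamma)=1$, and $\Lambda_2$ contains a conjugate of $\gamma$.
\end{remark}

\end{document}
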